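\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Sing}{\mathrm{Sing}}

\title[The unstable Whitehead conjecture in homology]{Bounded symmetric powers and the unstable Whitehead conjecture in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
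We prove that $\Omega^n_0 \SP^d(S^n) \to \Omega^n_0 \SP^{pd}(S^n)$ is zero on reduced $p$-local homology, for every prime $p$ and all $n$ and $d$. This is a homological form of the Whitehead conjecture with a single sphere in place of the sphere spectrum, and the factor $p$ is optimal. The proof works with zero-cycles of bounded multiplicity. With mod $p$ coefficients it extends to iterated suspensions and, with a larger factor, to zero-cycles on any connected non-compact manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The finite symmetric powers of a sphere approximate an Eilenberg--MacLane space. Their iterated loop spaces have many homology classes which disappear in the limit, and this paper bounds how long such a class can survive. The bound depends neither on the degree of the class nor on the dimension of the sphere. We obtain it without computing any homology groups, by coloring the points of a configuration and letting different colors pass through each other.

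\subsection{The Whitehead conjecture}

Let $\SP^d(S^n) = (S^n)^d/\fS_d$, where $\fS_d$ is the symmetric group. Adding copies of the base point gives a filtration
\[S^n = \SP^1(S^n) \subset \SP^2(S^n) \subset \cdots \subset \SP^\infty(S^n) \simeq K(\Z,n)\]
\cite{DoldThom}. As $n$ varies, these spaces form spectra $\SP^d(\mathbb{S})$ which interpolate between the sphere spectrum and $H\Z$.

The \emph{Whitehead conjecture} asserts that $\SP^{p^k}(\mathbb{S}) \to \SP^{p^{k+1}}(\mathbb{S})$ is zero on $p$-local homotopy groups in positive degrees. The case $k=0$ is the Kahn--Priddy theorem \cite{KahnPriddy}. The general case was proved by Kuhn for $p=2$ \cite{Kuhn82} and by Kuhn and Priddy for odd $p$ \cite{KuhnPriddy}; see \cite{Behrens,Kuhn15} for later treatments. These proofs split the relevant fibrations of infinite loop spaces. They therefore show that
\[\Omega^\infty_0 \SP^{p^k}(\mathbb{S}) \longrightarrow \Omega^\infty_0 \SP^{p^{k+1}}(\mathbb{S})\]
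is $p$-locally null-homotopic, where the subscript denotes the component of the base point. Since the filtration exists before stabilizing, one can ask the following.
\begin{quote}
Is $\Omega^n_0 \SP^{p^k}(S^n) \to \Omega^n_0 \SP^{p^{k+1}}(S^n)$ already $p$-locally trivial for finite $n$?
\end{quote}
We show that in homology the answer is yes. We do not settle the question for homotopy groups; see Remark \ref{remhomotopy}.

\subsection{Bounded symmetric powers}

For a manifold $X$, the \emph{bounded symmetric power} $B^d_N(X)$ is the space of effective zero-cycles of degree $N$ on $X$ in which every point has multiplicity at most $d$. Thus $B^1_N(X)$ is the unordered configuration space and $B^\infty_N(X)$ is the $N$th symmetric power. Kallel showed that the homology of $\Omega^n_0 \SP^d(S^n)$ is the colimit over $N$ of the homology of $B^d_N(\R^n)$ \cite{Kallel01,Kallel98}. For $n=\infty$, a closely related model is due to Lesh \cite{Lesh}.

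Several cases are well understood. For $d=1$ the homology was computed by Cohen \cite{CLM}. For $n=2$ one has spaces of polynomials with roots of bounded multiplicity, which approximate $\Omega^2 S^{2d+1}$ \cite{Vassiliev,GKY}. The homology of the ordered versions of these spaces is described in \cite{DobrinskayaTurchin}, and the rational homology is obtained from it by taking coinvariants. In characteristic $p$ this last step is not available. Nor can one restrict to $n=\infty$, since stabilization kills Browder brackets. To our knowledge, the question above has not been answered for any finite $n \geq 3$ and $k \geq 1$, even in mod $p$ homology.

\subsection{Main result}

\begin{theorem}\label{thmmain}
Let $p$ be a prime, let $A$ be a $\Z_{(p)}$-module, and let $n,d \geq 1$. Then the map
\[\widetilde H_*\big(\Omega^n_0 \SP^d(S^n);A\big) \longrightarrow \widetilde H_*\big(\Omega^n_0 \SP^{pd}(S^n);A\big)\]
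is zero. If $n \geq 3$, then for every $N$ the inclusion $B^d_N(\R^n) \to B^{pd}_N(\R^n)$ induces a null-homotopic map on reduced $p$-local singular chains.
\end{theorem}

If $d$ is a power of $p$ and $n$ is large, then $pd$ cannot be replaced by $pd-1$ (Proposition \ref{propsharp}).

The proof is an induction on $N$. A transfer of degree prime to $p$ lets us color the $N$ points with at most $p$ colors. Once multiplicity $pd$ is allowed, the colors move independently. We can pull them apart and apply the inductive hypothesis to each color separately. When $N$ is a power of $p$ the colors are only defined up to cyclic permutation, and the fixed points of this permutation need a separate argument. At a fixed point all $p$ colors coincide, so each has multiplicities at most $d/p$. This gains the factor of $p$ needed to apply the inductive hypothesis a second time.

Reduction to wreath products by transfer is classical in this subject, going back to Nakaoka \cite{Nakaoka} and to Kahn and Priddy \cite{KahnPriddy}. We also use Dold's observation that homotopies of simplicial modules are preserved by non-additive functors \cite{Dold}.

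\begin{remark}\label{remhomotopy}
Our argument adds chain maps and uses transfers for ramified coverings, so it does not apply to homotopy groups. The homotopical statement is of a different order of difficulty. For odd $n$, a self-map of $S^n$ of degree $2^{n/2+O(1)}$ factors through $\SP^2(S^n)$ \cite{JTTW}. A positive answer for $p=2$ and $k=0$ would force this map to annihilate all $2$-torsion in $\pi_*(S^n)$, which is a bound of the size predicted by the exponent conjecture of Barratt and Mahowald.
\end{remark}

\subsection{Labels and other manifolds}

For a general manifold $X$, some homology of $B^d_N(X)$ survives to the full symmetric power. The appropriate statement then concerns the classes that do not. We allow the points to carry labels in a CW complex $W$ and write $B^d_N(X;W)$ for the resulting space. A homology class \emph{dies} in a larger space if its image there is zero.

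\begin{theorem}\label{thmmanifolds}
Let $X$ be a smooth $n$-manifold and $W$ a CW complex. Suppose that $x \in H_*(B^d_N(X;W);\F_p)$ dies in $B^\infty_N(X;W)$.
\begin{enumerate}[(i)]
\item If $X = X' \times \R$ for a manifold $X'$, then $x$ dies in $B^{pd}_N(X;W)$.
\item If $X$ is connected and non-compact, then $x$ dies in $B^{(p+n)d}_N(X;W)$.
\end{enumerate}
\end{theorem}

We do not know the optimal factor in (ii), or whether a bound of this kind holds for closed manifolds. Part (i) has the following consequence, which covers $\Omega^n \SP^d(S^m)$ for all $1 \leq n < m$.

\begin{corollary}\label{corloops}
Let $W$ be a connected based CW complex and let $n,d \geq 1$. If a class in $H_*(\Omega^n \SP^d(\Sigma^n W);\F_p)$ dies in $\Omega^n \SP^\infty(\Sigma^n W)$, then it dies in $\Omega^n \SP^{pd}(\Sigma^n W)$.
\end{corollary}

\begin{example}
Take $n=d=1$ and $W=S^2$. The map $\Omega S^3 \to K(\Z,2)$ induces on homology the map from the polynomial algebra $\F_p[u]$ to the divided power algebra on $u$. Its kernel is the ideal $(u^p)$, and the corollary says that this ideal dies in $\Omega \SP^p(S^3)$.
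\end{example}

\section{Symmetric powers, transfers and cyclic powers}

This section collects the constructions used later. We fix a prime $p$ and let $C$ be the cyclic group of order $p$. The coefficient ring $R$ is $\F_p$ or $\Z_{(p)}$, and $D(R)$ is its derived category. Spaces are compactly generated. For a space $T$, we write $R[T]$ for the free simplicial $R$-module on $\Sing(T)$. The normalized chain complex of a simplicial module $V$ is denoted $\mathbf{N}V$, and $C_*(T) = \mathbf{N}R[T]$.

\subsection{Orbit spaces and transfers}\label{subsectransfer}

Let $G$ be a finite group and $T$ a $G$-CW complex. The map $|\Sing(T)| \to T$ is a weak equivalence on all fixed sets, hence a $G$-homotopy equivalence. So the map $C_*(T)_G \to C_*(T/G)$ is a quasi-isomorphism, and we identify these complexes in $D(R)$.

For a subgroup $H \subset G$, the \emph{transfer} is the chain map
\[C_*(T)_G \longrightarrow C_*(T)_H, \qquad [c] \longmapsto \sum_{Hg \in H \backslash G} [gc].\]
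It is natural in $T$, and its composite with the projection is multiplication by $[G:H]$. The action need not be free.

\subsection{Bounded symmetric powers with labels}

Let $X$ be a smooth manifold. Up to homotopy we may take the space of labels $W$ to be the realization of a simplicial set. It will be useful to let the bound on multiplicities vary over $X$.

\begin{definition}
Let $\varphi \colon X \to \N_0 \cup \{\infty\}$ be lower semicontinuous. Let $F^\varphi_N \subset X^N$ consist of the tuples in which each $x \in X$ occurs at most $\varphi(x)$ times, and set
\[B^\varphi_N = B^\varphi_N(X;W) = F^\varphi_N \times_{\fS_N} W^N.\]
The letters $d$, $e$ and $l$ always denote constant bounds.
\end{definition}

Semicontinuity makes $F^\varphi_N$ open in $X^N$. It is therefore an $\fS_N$-CW complex \cite{Illman}, and Subsection \ref{subsectransfer} applies to all orbit spaces below. By an \emph{isotopy} we mean a homotopy through injective maps $X \to X$. An isotopy induces a homotopy of self-maps of $B^d_N$.

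\subsubsection{Superposition and juxtaposition}

Addition of labeled zero-cycles defines the \emph{superposition} map
\[s \colon B^{\varphi_1}_{N_1} \times \cdots \times B^{\varphi_r}_{N_r} \longrightarrow B^{\varphi_1+\cdots+\varphi_r}_{N_1+\cdots+N_r}.\]
It is strictly commutative. Writing $\Cyc(B) = B^p/C$ for the cyclic power of a space $B$, we obtain a map $\bar s \colon \Cyc(B^\varphi_N) \to B^{p\varphi}_{pN}$.

If $X = X' \times \R$, choose embeddings $\iota_i \colon X \to X' \times (i-1,i)$ which are isotopic to the identity. The \emph{juxtaposition} map $\mu = s \circ (\iota_1 \times \cdots \times \iota_r)$ does not increase multiplicities:
\[\mu \colon B^l_{N_1} \times \cdots \times B^l_{N_r} \longrightarrow B^l_{N_1+\cdots+N_r}.\]

If $X$ is the open unit ball in $\R^n$, let $\cD$ be the space of $p$-tuples of disjoint embeddings $X \to X$ of the form $x \mapsto ax+b$ with $a>0$. The group $C$ acts freely on $\cD$, which is equivariantly homotopy equivalent to the ordered configuration space of $p$ points in $\R^n$. Applying the embeddings and superposing gives
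\[\theta \colon \cD \times_C (B^l_N)^p \longrightarrow B^l_{pN}.\]

\begin{lemma}\label{lempullapart}
\begin{enumerate}[(i)]
\item Let $X = X' \times \R$ and $r \leq p$. Then $s$ and $\mu$ are homotopic as maps $\prod_{i=1}^r B^d_{N_i} \to B^{pd}_{N_1+\cdots+N_r}$.
\item Let $X$ be the open unit ball. As a map $\cD \times_C (B^d_N)^p \to B^{pd}_{pN}$, the map $\theta$ is homotopic to the projection onto $\Cyc(B^d_N)$ followed by $\bar s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move each embedding to the identity by an isotopy. At all times we superpose at most $p$ cycles with multiplicities at most $d$. In (ii) we use straight-line isotopies, which depend continuously and equivariantly on the point of $\cD$.
\end{proof}

\subsubsection{Scanning}

If $W$ has a base point, let $C^d(\R^n;W)$ be the quotient of $\bigsqcup_N B^d_N(\R^n;W)$ in which points labeled by the base point are deleted. When $W$ is a single point we omit it from the notation $B^d_N(X;W)$.

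\begin{theorem}[Kallel \cite{Kallel01,Kallel98}]\label{thmkallel}
Let $d \geq 1$ be finite. The scanning maps, which are compatible with increasing $d$, have the following properties.
\begin{enumerate}[(i)]
\item For $n \geq 2$ they give a homology equivalence $\mathrm{hocolim}_N\, B^d_N(\R^n) \to \Omega^n_0 \SP^d(S^n)$, where the maps in the colimit add a new point far from the others.
\item For $n \geq 1$ and connected $W$ they give a weak equivalence $C^d(\R^n;W) \to \Omega^n \SP^d(\Sigma^n W)$.
\end{enumerate}
\end{theorem}

\subsection{Cyclic powers}

Let $E \to R$ be a free resolution over $R[C]$. For a non-negatively graded complex $M$ of $R[C]$-modules, put $M_{hC} = M \otimes_C E$. Let $\Psi(M)$ be the mapping cone of the augmentation $\gamma \colon M_{hC} \to M_C$. For a $C$-space $T$ we abbreviate $\Psi(C_*(T))$ to $\Psi(T)$.

\begin{lemma}\label{lemfixed}
The inclusion of the fixed set induces a natural quasi-isomorphism $C_*(T^C) \otimes \Psi(R) \to \Psi(T)$.
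\end{lemma}

\begin{proof}
The left-hand side is $\Psi(T^C)$. Since $p$ is prime, $C$ acts freely on the singular simplices not contained in $T^C$. So $C_*(T^C) \to C_*(T)$ is degreewise split over $R[C]$, with degreewise free quotient. The functor $\Psi$ takes degreewise split exact sequences to exact sequences, and complexes of free modules to acyclic complexes.
\end{proof}

For a simplicial $\F_p$-vector space $V$, let $C$ permute the factors of the levelwise tensor power $V^{\otimes p}$, and define
\[Q(V) = H_*\big(\mathbf{N}(V^{\otimes p})_C\big), \qquad Q'(V) = H_*\big(\Psi(\mathbf{N}(V^{\otimes p}))\big).\]
If $B$ is a bounded symmetric power, then $Q(\F_p[B]) = H_*(\Cyc(B);\F_p)$ and $Q'(\F_p[B]) = H_*(\Psi(B^p))$.

\begin{lemma}\label{lemdold}
\begin{enumerate}[(i)]
\item $Q(V)$ and $Q'(V)$ are functors of the graded vector space $H = \pi_* V$. We denote these functors by $Q$ and $Q'$ as well.
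\item There is a sequence $H^{\otimes p} \xrightarrow{q} Q(H) \xrightarrow{\partial} Q'(H)$, exact in the middle and natural for all linear maps of degree zero, in which $q$ is induced by the cross product.
\item If $f$ and $g$ are linear maps out of $H$ with $\ker f \subset \ker g$, then $\ker Q(f) \subset \ker Q(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Dold's argument \cite{Dold}. A simplicial homotopy between maps $V \to V'$ induces an equivariant simplicial homotopy between their tensor powers. By the Dold--Kan correspondence, the homotopy category of simplicial vector spaces is the category of non-negatively graded vector spaces.

In (ii), the map $\partial$ is induced by the inclusion into the mapping cone, so its kernel is the image of $\gamma_*$. Choose a quasi-isomorphism $H \to \mathbf{N}V$. The shuffle map is symmetric, so we get an equivariant quasi-isomorphism $H^{\otimes p} \to \mathbf{N}(V^{\otimes p})$. It remains a quasi-isomorphism after applying $(-)_{hC}$. Hence $\gamma_*$ factors through the homology of $(H^{\otimes p})_C$. This complex has zero differential and is a quotient of $H^{\otimes p}$, so $\gamma_*$ and $q$ have the same image.

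For (iii), observe that $g$ factors through $f$.
\end{proof}

\section{Coloring zero-cycles}

Here we lift chains on a bounded symmetric power to chains of colored zero-cycles. We then use this to express a homology class in terms of cycles of smaller degree.

\subsection{Colored zero-cycles}

Let $N \geq 2$ and $d \in \N_0 \cup \{\infty\}$. We define a space $Z^d$ in two cases.
\begin{enumerate}[(a)]
\item If $N$ is not a power of $p$, let $a$ be the largest power of $p$ dividing $N$ and let $b = N-a$. Let $Z^d \subset B^d_a \times B^d_b$ consist of the pairs whose superposition lies in $B^d_N$.
\item If $N$ is a power of $p$, let $Z^d \subset (B^d_{N/p})^p$ consist of the tuples whose superposition lies in $B^d_N$. This subspace is $C$-invariant.
\end{enumerate}
In both cases $j$ denotes the inclusion of $Z^d$ into the product.

\begin{lemma}\label{lemcolor}
There is a morphism $t$ in $D(R)$ from $C_*(B^d_N)$ to $C_*(Z^d)$ in case (a), and to $C_*(Z^d)_C$ in case (b), which commutes with increasing $d$. The map $C_*(B^d_N) \to C_*(B^{pd}_N)$ induced by the inclusion equals $s \circ j \circ t$ in case (a), and $\bar s \circ j \circ t$ in case (b).
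\end{lemma}

\begin{proof}
Let $T = F^d_N \times W^N$. Let $H = \fS_a \times \fS_b$ in case (a) and $H = \fS_{N/p} \wr C$ in case (b). Then $T/H$ is $Z^d$ or $Z^d/C$ respectively, and the projection $T/H \to T/\fS_N$ is superposition. The index of $H$ in $\fS_N$ is prime to $p$: in case (a) by Lucas' theorem, and in case (b) because $H$ contains a Sylow $p$-subgroup. Let $t$ be the transfer divided by this index.
\end{proof}

\begin{lemma}\label{lemdiagonal}
In case (b), suppose that $d$ is finite and let $e = \lfloor d/p \rfloor$. Then $(B^e_{N/p})^p \subset Z^d$, and the fixed set of each of these two $C$-spaces is the diagonal copy of $B^e_{N/p}$.
\end{lemma}

\begin{proof}
The inclusion holds because $pe \leq d$. A tuple $(\xi,\ldots,\xi)$ lies in $Z^d$ exactly when the multiplicities of $p\xi$ are at most $d$.
\end{proof}

\subsection{Decomposing homology classes}

In this subsection $R = \F_p$. Put
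\[K^d_N = \ker\big(H_*(B^d_N) \to H_*(B^\infty_N)\big).\]
This group is zero if $N \leq 1$ or $d = 0$.

\begin{proposition}\label{propdecomp}
Let $N \geq 2$, let $d$ be finite, and put $e = \lfloor d/p \rfloor$. The image in $H_*(B^{pd}_N)$ of any $x \in K^d_N$ is a sum of classes of the following two types.
\begin{enumerate}[(I)]
\item $s_*(x_1 \times \cdots \times x_r)$, where $2 \leq r \leq p$, each $x_i$ lies in $H_*(B^d_{N_i})$ with $N_i \geq 1$, and $x_1 \in K^d_{N_1}$.
\item $\bar s_*(y)$, where $N$ is a power of $p$ and $y \in H_*(\Cyc(B^e_{N/p}))$ dies in $\Cyc(B^\infty_{N/p})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z = j_* t_*(x)$. The space $Z^\infty$ is the whole product and $t$ commutes with increasing $d$. So $z$ dies when $d$ is replaced by $\infty$.

In case (a), the K\"unneth theorem shows that $z$ lies in $K^d_a \otimes H_*(B^d_b) + H_*(B^d_a) \otimes K^d_b$. Since $s$ is commutative, Lemma \ref{lemcolor} writes the image of $x$ as a sum of classes of type (I).

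In case (b), write $H^l = H_*(B^l_{N/p})$ and consider the maps
\[H^e \xrightarrow{\ f\ } H^d \xrightarrow{\ g\ } H^\infty.\]
We have $z \in Q(H^d)$ and $Q(g)z = 0$. By Lemmas \ref{lemfixed} and \ref{lemdiagonal}, the map $\Psi((B^e_{N/p})^p) \to \Psi(Z^d)$ is a quasi-isomorphism. As $z$ comes from $Z^d/C$, it follows that $\partial z$ lies in the image of $Q'(f)$.

Choose a projection $\pi$ of $H^d$ onto the image of $f$ which preserves $\ker g$. This is possible because any two subspaces are spanned by subsets of a common basis. Choose $h \colon H^d \to H^e$ with $fh = \pi$, and set
\[y = Q(h)z, \qquad z' = z - Q(f)y = z - Q(\pi)z.\]
Since $\ker g \subset \ker(g\pi)$, Lemma \ref{lemdold}(iii) gives $Q(gf)y = Q(g\pi)z = 0$. Thus $\bar s_*(y)$ is of type (II), and $Q(g)z' = 0$.

From $\pi f = f$ we get $Q'(\pi)\partial z = \partial z$, so $\partial z' = 0$. By Lemma \ref{lemdold}(ii), $z' = q(w)$ for some $w \in (H^d)^{\otimes p}$. Let $\rho$ be a projection of $H^d$ whose kernel is $\ker g$. Then $Q(\rho)z' = 0$ by Lemma \ref{lemdold}(iii), and therefore
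\[z' = q(w - \rho^{\otimes p} w).\]
The element $w - \rho^{\otimes p}w$ is a sum of elementary tensors, each with at least one factor in $\ker g = K^d_{N/p}$. So $\bar s_*(z')$ is a sum of classes of type (I). By Lemma \ref{lemcolor}, the image of $x$ is $\bar s_*(z) = \bar s_*(y) + \bar s_*(z')$.
\end{proof}

\section{The proof of the main theorem}

Throughout this section $R = \Z_{(p)}$, the space $W$ is a point, and $X$ is the open unit ball in $\R^n$ with $n \geq 3$. Over this ring we need a replacement for Lemma \ref{lemdold}(ii), and we obtain one from the space $\cD$.

\subsection{Cyclic powers and little disks}

Let $P = C_*(\cD)$, a complex of free $R[C]$-modules. For a space $B$, the augmentation of $P$ gives a map
\[\gamma_P \colon C_*(B^p) \otimes_C P \longrightarrow C_*(B^p)_C.\]
It models the projection $\cD \times_C B^p \to \Cyc(B)$.

\begin{lemma}\label{lemskeleton}
There is an equivariant chain map $E_{\leq p} \to P$ which commutes with the augmentations.
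\end{lemma}

\begin{proof}
The homology of $\cD$ is a direct sum of free $R$-modules indexed by the partitions of the set $\{1,\ldots,p\}$. A partition with $k$ blocks contributes in degree $(p-k)(n-1)$, and $\fS_p$ permutes the summands as it permutes the partitions \cite[Part III]{CLM}. The group $C$ acts freely on the partitions with $1<k<p$. Since $(p-1)(n-1) \geq p$, the module $H_i(\cD)$ is free over $R[C]$ for $0<i<p$. The obstructions to constructing the map lie in the groups $H^{i+1}(C;H_i(\cD))$ for these $i$, and so they vanish.
\end{proof}

\begin{proposition}\label{propfactor}
For every space $B$, the map $\gamma \colon C_*(B^p)_{hC} \to C_*(B^p)_C$ factors through $\gamma_P$ in $D(R)$.
\end{proposition}

\begin{proof}
Choose a quasi-isomorphism $A = \bigoplus_{k \geq 0} A_k \to C_*(B)$, where $A_k$ is a free resolution of $H_k(B)$ placed in degrees $k$ and $k+1$. The shuffle map gives an equivariant quasi-isomorphism $A^{\otimes p} \to C_*(B^p)$, so we may regard $\gamma$ as a map out of $A^{\otimes p} \otimes_C E$. By Lemma \ref{lemskeleton}, it is enough to factor it through its own restriction to $A^{\otimes p} \otimes_C E_{\leq p}$.

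Since $C$ acts freely on non-constant $p$-tuples of indices, there is a complex $A'$ with
\[A^{\otimes p} \cong (R[C] \otimes A') \oplus \bigoplus_k A_k^{\otimes p}.\]
We treat the summands separately. The first contributes $A' \otimes E$. An element of $E_0$ with augmentation $1$ defines a quasi-isomorphism $A' \to A' \otimes E$ which lands in $A' \otimes E_{\leq p}$, and this gives the factorization.

Now let $L = A_k^{\otimes p} \otimes_C E$ and $m = p(k+1)$. Let $V$ be the simplicial module with $\mathbf{N}V = A_k$. By naturality of the shuffle map, $\gamma|_L$ factors through $M = \mathbf{N}(V^{\otimes p})_C$. We claim that $H_i(M) = 0$ for $i \geq m$. The simplicial module $V$ is generated in dimensions at most $k+1$, so $M$ is zero above degree $m$. Each level of $V^{\otimes p}$ is a permutation module, so $M$ is degreewise free and $H_m(M)$ is torsion-free. The rational homology of $M$ is concentrated in degree $pk$. This proves the claim.

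Since $R$ is a principal ideal domain, $L \cong L' \oplus L''$ in $D(R)$, where the homology of $L'$ lies in degrees less than $m$ and that of $L''$ lies in degrees at least $m$. By the claim, $\gamma$ vanishes on $L''$. We may represent $L'$ by a complex of free modules in degrees at most $m$, and its inclusion by a chain map $L' \to L$. As $A_k^{\otimes p}$ is zero below degree $pk$, this chain map lands in $A_k^{\otimes p} \otimes_C E_{\leq p}$.
\end{proof}

\subsection{The induction}

Let $T$ be a path-connected space. Call a morphism to $C_*(T)$ in $D(R)$ \emph{trivial} if it factors through the chains of a point of $T$, or equivalently if its composite with the projection to reduced chains is zero. Trivial morphisms are closed under sums and precomposition. If a continuous map to $T$ induces a trivial morphism, then comparing augmentations shows that it is chain homotopic to a constant map. The spaces $B^d_N$ with $d \geq 1$ are path-connected.

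\begin{proposition}\label{propinduction}
For all $d \geq 1$ and $N \geq 0$, the map $C_*(B^d_N) \to C_*(B^{pd}_N)$ is trivial.
\end{proposition}

\begin{proof}
We use induction on $N$, for all $d$ at once. For $N \leq 1$ the spaces are contractible.

Suppose that $N \geq 2$ is not a power of $p$. By Lemmas \ref{lemcolor} and \ref{lempullapart}(i), our map factors through the map induced by
\[B^d_a \times B^d_b \longrightarrow B^{pd}_a \times B^{pd}_b \xrightarrow{\ \mu\ } B^{pd}_N.\]
The first arrow is trivial on chains, by the inductive hypothesis and the Eilenberg--Zilber theorem.

Suppose now that $N \geq 2$ is a power of $p$. Write $B = B^d_{N/p}$ and $B' = B^{pd}_{N/p}$, and choose a point $\xi \in B$. By Lemma \ref{lemcolor}, it suffices to show that $\bar s \circ j \colon C_*(Z^d)_C \to C_*(B^{pd}_N)$ is trivial.

\medskip
\noindent\emph{Step 1: homotopy orbits.} We show that $\bar s \circ \gamma$ is trivial. By Proposition \ref{propfactor} it is enough to treat $\bar s \circ \gamma_P$. By Lemma \ref{lempullapart}(ii), this is induced by
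\[\cD \times_C B^p \longrightarrow \cD \times_C (B')^p \xrightarrow{\ \theta\ } B^{pd}_N.\]
By the inductive hypothesis, the inclusion $B \to B'$ is chain homotopic to the constant map at $\xi$. The two maps $R[B] \to R[B']$ are then simplicially homotopic. So their tensor powers $R[B^p] \to R[(B')^p]$ are equivariantly homotopic. In $D(R)$ we may thus replace the inclusion by the constant map. The composite then factors through the restriction of $\theta$ to $\cD \times_C \{(\xi,\ldots,\xi)\}$. Since $\xi \in B$, Lemma \ref{lempullapart}(ii) shows that this restriction is homotopic to the constant map at $p\xi$.

\medskip
\noindent\emph{Step 2: fixed points.} Let $c \colon Z^d \to B^p$ be the constant map at $(\xi,\ldots,\xi)$, which is equivariant. By Lemma \ref{lemdiagonal}, the map that $j$ induces on fixed sets is the inclusion $B^e_{N/p} \to B^d_{N/p}$, where $e = \lfloor d/p \rfloor$. If $e=0$, its source is empty. Otherwise it factors through $B^{pe}_{N/p}$, so by the inductive hypothesis it is chain homotopic to a constant map. In either case Lemma \ref{lemfixed} gives $\Psi(j) = \Psi(c)$ in $D(R)$.

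It follows that the composite
\[C_*(Z^d)_C \xrightarrow{\ j-c\ } C_*(B^p)_C \longrightarrow \Psi(B^p)\]
is zero, so $j-c$ factors through $\gamma$. By Step 1, $\bar s \circ (j-c)$ is trivial. The map $\bar s \circ c$ is constant, and hence $\bar s \circ j$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
For $n \geq 3$, the statement about chains is Proposition \ref{propinduction}. Tensoring with $A$, passing to the colimit over $N$ and applying Theorem \ref{thmkallel}(i) gives the statement about loop spaces.

For $n=2$ we have $\SP^d(S^2) = \mathbb{C}P^d$. The map in question is then equivalent to the double looping of the null-homotopic inclusion $S^{2d+1} \to S^{2pd+1}$. For $n=1$ we have $\SP^d(S^1) \simeq S^1$, and both spaces are contractible.
\end{proof}

\section{Extending the main theorem to labels and other manifolds}

We return to $R = \F_p$ and arbitrary $W$, and deduce Theorem \ref{thmmanifolds} from Proposition \ref{propdecomp}.

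\subsection{Products with a line}

\begin{proof}[Proof of Theorem \ref{thmmanifolds}(i)]
We show by induction on $N$ that $K^d_N$ dies in $B^{pd}_N$ for every finite $d$. We may assume $N \geq 2$, and it suffices to treat the two types of classes in Proposition \ref{propdecomp}.

By Lemma \ref{lempullapart}(i), a class of type (I) equals $\mu_*(x_1 \times \cdots \times x_r)$. The map $\mu$ extends over $\prod_i B^{pd}_{N_i}$, and $x_1$ dies in $B^{pd}_{N_1}$ by the inductive hypothesis. So the class is zero.

For a class $\bar s_*(y)$ of type (II), the inductive hypothesis says that $K^e_{N/p}$ dies in $B^{pe}_{N/p}$. By Lemma \ref{lemdold}(iii), $y$ dies in $\Cyc(B^{pe}_{N/p})$. The map $\bar s$ takes this space into $B^{p^2e}_N \subset B^{pd}_N$.
\end{proof}

\subsection{Non-compact manifolds}

On a general manifold the colors cannot be made disjoint. Instead we move them into regions that overlap only a bounded number of times. Call an open set $U \subset X$ a \emph{core} if the identity of $X$ is isotopic to a map with image in $U$.

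\begin{proposition}\label{propcores}
Let $U_1,\ldots,U_m$ be cores, and let $\omega(x)$ be the number of indices $i$ with $x \in U_i$. If $m \geq N$, then $K^d_N$ dies in $B^{d(p+\omega)}_N$ for every finite $d$.
\end{proposition}

\begin{proof}
The function $\omega$ is lower semicontinuous, and $B^{d(p+\omega)}_N$ contains $B^{pd}_N$. We use induction on $N$, for all $d$ and all families of cores. Again we may assume $N \geq 2$ and apply Proposition \ref{propdecomp}.

Consider a class of type (I). For $2 \leq i \leq r$, choose a map $\iota_i \colon X \to U_{m-r+i}$ which is isotopic to the identity. As a map $\prod_i B^d_{N_i} \to B^{pd}_N$, superposition is homotopic to $s \circ (\mathrm{id} \times \iota_2 \times \cdots \times \iota_r)$. Let $\omega'$ be the counting function of the remaining cores $U_1,\ldots,U_{m-r+1}$. The latter map extends to
\[B^{d(p+\omega')}_{N_1} \times B^d_{N_2} \times \cdots \times B^d_{N_r} \longrightarrow B^{d(p+\omega)}_N.\]
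Since $m-r+1 \geq N-(r-1) \geq N_1$, the inductive hypothesis shows that $x_1$ dies in the first factor.

For a class $\bar s_*(y)$ of type (II), the inductive hypothesis and Lemma \ref{lemdold}(iii) show that $y$ dies in $\Cyc(B^{e(p+\omega)}_{N/p})$. Since $pe \leq d$, the map $\bar s$ takes this space into $B^{d(p+\omega)}_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmanifolds}(ii)]
A cycle representing $x$ and a chain bounding it in $B^\infty_N$ involve only a compact subset of $X$. We may therefore assume that $X$ is the interior of a compact connected manifold with non-empty boundary. Such a manifold is a regular neighborhood of a finite complex $S \subset X$ of dimension at most $n-1$, whose simplices are smoothly embedded. Every open neighborhood of $S$ is a core.

A product of $n+1$ simplices of $S$ has dimension at most $n^2-1$, whereas the diagonal of $X^{n+1}$ has codimension $n^2$. By transversality there are diffeomorphisms $g_1,\ldots,g_N$, isotopic to the identity, such that no point lies in $n+1$ of the sets $g_i(S)$. These sets are compact, so they have open neighborhoods $U_i$ with the same property. The $U_i$ are cores with $\omega \leq n$, and Proposition \ref{propcores} applies.
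\end{proof}

\section{Applications and optimality}

We end by passing to iterated loop spaces, bounding the differentials of the multiplicity filtration, and showing that the factor $p$ cannot be lowered.

\subsection{Symmetric powers of suspensions}

\begin{proof}[Proof of Corollary \ref{corloops}]
A class that dies in $\Omega^n \SP^\infty(\Sigma^n W)$ dies at some finite stage. By Theorem \ref{thmkallel}(ii), we must show that the sequence of vector spaces $d \mapsto \widetilde H_*(C^d(\R^n;W))$ has the following property: an element at stage $d$ which dies at some stage dies at stage $pd$. This property passes to direct sums and direct summands of sequences.

The number of points filters $C^d(\R^n;W)$, with quotients $D^d_N = (F^d_N)_+ \wedge_{\fS_N} W^{\wedge N}$. We split this filtration by Steenrod's method \cite{Steenrod}. Sending a labeled configuration to the sum of its non-empty subconfigurations defines a map $C^d(\R^n;W) \to \SP^\infty(\bigvee_{N \geq 1} D^d_N)$, and hence a homomorphism
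\[\widetilde H_*(C^d(\R^n;W)) \longrightarrow \bigoplus_{N \geq 1} \widetilde H_*(D^d_N).\]
The construction respects the filtrations and gives the identity on their quotients. So this homomorphism is an isomorphism, and it commutes with increasing $d$.

The reduced simplicial vector space $\widetilde\F_p[W]$ is a summand of $\F_p[W]$. Hence
\[\widetilde H_*(D^d_N) = \pi_*\big(\F_p[F^d_N] \otimes_{\fS_N} \widetilde\F_p[W]^{\otimes N}\big)\]
is a summand of $H_*(B^d_N(\R^n;W))$, compatibly with increasing $d$. The latter sequence has the required property by Theorem \ref{thmmanifolds}(i).
\end{proof}

\subsection{The multiplicity filtration}

The filtration of a symmetric power by multiplicity gives a spectral sequence
\[E^1_{l,*} = H_*\big(B^l_N(X), B^{l-1}_N(X);\F_p\big) \Longrightarrow H_*(X^N/\fS_N;\F_p).\]
It has $N$ columns, but the range of columns from which a given column can be hit does not depend on $N$.

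\begin{corollary}
Let $c=p$ if $X = X' \times \R$, and let $c = p+n$ if $X$ is a connected non-compact $n$-manifold. Then every differential from column $l$ to column $d$ vanishes when $l > cd$.
\end{corollary}

\begin{proof}
An element in the source is represented by a chain $u$ in $B^l_N(X)$ whose boundary lies in $B^d_N(X)$. By Theorem \ref{thmmanifolds}, there is a chain $u'$ in $B^{cd}_N(X) \subset B^{l-1}_N(X)$ with the same boundary. Then $u-u'$ is a cycle representing the same element.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{propsharp}
Let $d = p^k$ with $k \geq 0$, and let $n \geq 2pd$. Then the map $\Omega^n_0 \SP^d(S^n) \to \Omega^n_0 \SP^{pd-1}(S^n)$ is non-zero on $H_{2pd-3}(-;\F_p)$.
\end{proposition}

\begin{proof}
Let $\iota \in H^n(K(\Z,n);\F_p)$ be the fundamental class. Nakaoka showed that in degrees less than $2n$, the restriction
\[H^*(K(\Z,n);\F_p) \longrightarrow H^*(\SP^m(S^n);\F_p)\]
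is surjective, with kernel spanned by the admissible Steenrod monomials on $\iota$ whose length $\ell$ satisfies $p^\ell > m$ \cite{Nakaoka}. Here the length counts reduced powers, or squares if $p=2$.

For $d \leq m < pd$ this kernel does not depend on $m$. Its lowest non-zero degree is $n+2pd-2$, where it is spanned by $P^{p^k} \cdots P^p P^1 \iota$; for $p=2$, read $P^i$ as $Sq^{2i}$. By the $p$-local relative Hurewicz theorem, the first non-zero $p$-local homotopy group of the pair $(K(\Z,n),\SP^m(S^n))$ lies in that degree. Its reduction mod $p$ is $\F_p$, and increasing $m$ within this range induces an isomorphism on the reduction.

So the first non-zero $p$-local homotopy group of the connected $H$-space $\Omega^n_0 \SP^m(S^n)$ lies in degree $2pd-3$ and has the same properties. The Hurewicz theorem identifies its reduction mod $p$ with $H_{2pd-3}(\Omega^n_0 \SP^m(S^n);\F_p)$.
\end{proof}

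Taking $k=0$ and letting $p$ grow shows that Theorem \ref{thmmain} has no integral version with a factor independent of $n$.

\end{document}
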